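\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\rA}{\mathbf{A}}
\newcommand{\rD}{\mathbf{D}}
\newcommand{\rE}{\mathbf{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Root systems and cluster structures]{Root systems and the classification of cluster structures on families of log Calabi-Yau surfaces}
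\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Looijenga pair with a toric model determines a seed whose exchange matrix has rank $2$. Folding the seed amounts to passing to a subfamily of surfaces with singularities of type $\rA$. For every pair and every folding, we classify the cluster structures on the folded cluster variety with principal coefficients. They correspond to the regions into which the effective cone is cut by the root subsystems of types $\rD$ and $\rE$. All of them agree up to codimension $2$ and have the same theta basis. As an application, we determine all skew-symmetrizable matrices of rank $2$, of any size, whose Donaldson-Thomas transformation is cluster. This strengthens two theorems of Y.~Zhou, and settles a question and a conjecture from the same paper.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}

The tori of a cluster variety are indexed by the chambers of a fan $\Delta^{+}$, the cluster complex, which sits inside the scattering diagram of Gross, Hacking, Keel and Kontsevich \cite{GHKK}. The negative orthant belongs to a second such fan $\Delta^{-}$. The Donaldson-Thomas transformation ${\rm DT}$ of \cite{GS} is \emph{cluster} when the two fans coincide, that is, when the seed has a reddening sequence. When they differ, one variety may carry several cluster structures. One then wants to know how many there are, and whether the canonical basis depends on the choice.

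Zhou \cite{Z19} studied these questions for the cluster varieties of positive non-acyclic Looijenga pairs. By \cite[Theorem 1.1]{Z19}, their Donaldson-Thomas transformation is cluster. By \cite[Theorem 1.2]{Z19}, it ceases to be so after the maximal folding, and $\Delta^{\pm}$ then give two non-equivalent atlases. That paper asks whether the two atlases agree up to codimension $2$ and give the same canonical basis; the Markov quiver had been treated in \cite{Z20}. It also conjectures that another folding, in type $\rD_{2m}$, produces $2^{m-1}$ distinct subfans.

Here we treat all Looijenga pairs, positive or not, and all of their foldings. The answers are governed by one hyperplane arrangement.

\subsection{Looijenga pairs, folding and barriers.}\label{sub:setup}

Let $w_a$ $(a\in I)$ be primitive vectors generating an oriented lattice $\Lambda\simeq\Z^2$. They define a seed $\bs=(e_a)$ of $N=\Z^I$ with $\epsilon_{ab}=\{e_a,e_b\}=w_a\wedge w_b$. They also define a Looijenga pair $(Y,D)$: in a toric surface, blow up one point of the divisor of $w_a$ for each $a$. The kernel $K$ of $N\to\Lambda$ is identified with the lattice $D^{\perp}$ of classes orthogonal to all components of $D$ \cite[Theorem 5.5]{GHK15}. It thus contains the set $\Phi$ of roots of the pair.

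A \emph{folding} is a partition of $I$ into blocks $I_i$ $(i\in\bar I)$ on each of which $w_a$ takes a constant value $w_i$. Put $d_i=|I_i|$, and let $\Pi$ be the product of the symmetric groups of the blocks. The folded seed $\bar\bs$ has exchange matrix
\[
\bar\epsilon_{ij}=(w_i\wedge w_j)\,d_j .
\]
Let $R\subset K$ be spanned by the differences $e_a-e_b$ within blocks. Then $\Psi=\Phi\cap R$ is a root system of type $\sum_i\rA_{d_i-1}$. Up to codimension $2$, the variety $\mathcal X_{\bar\bs}$ is a family of surfaces over $\Hom(K/R,\C^*)$. Its very general member $U$ has singularities of type $\Psi$. Set
\[
V=\Hom(K/R,\R)=\Cl(U)_{\R},
\]
and let $\cE\subset V$ be the interior of the cone spanned by the curves in $U$. We have $\cE=V$ exactly when $(Y,D)$ is \emph{positive}, that is, when the intersection matrix of $D$ is not negative semidefinite.

\begin{defn}\label{def:barrier}
A linear hyperplane $H\subset V$ is a \emph{barrier} if there are four roots that form a $\rD_4$ diagram and vanish on $H$. A \emph{region} is a connected component of the complement of the barriers in $\cE$.
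\end{defn}

When $\Phi$ is finite, the condition says that the roots vanishing on $H$ form a system with a component of type $\rD$ or $\rE$.

\subsection{Main results.}

Every skew-symmetrizable integer matrix of rank $2$ without zero rows is conjugate, by a positive diagonal matrix, to a matrix $\bar\epsilon$ as above (subsection \ref{sub:DT}). It therefore has an associated pair and folding.

\begin{thm}\label{thm:A}
(Section \ref{sec:positive}) The Donaldson-Thomas transformation of a skew-symmetrizable matrix of rank $2$ without zero rows is cluster if and only if the associated pair is positive and there is no barrier. This happens exactly in the following cases:
\begin{enumerate}
\item the pair is acyclic;
\item $\Phi=\rD_n$ and $\Psi=\rD_k+\rA_{a_1-1}+\dots+\rA_{a_r-1}$ in standard coordinates, where $k\in\{0,2,3\}$, $a_j\geq1$ and $k+\sum a_j=n$, and we have $k+a_j\le3$ for all $j$;
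\item $\Phi=\rE_n$ $(n=6,7,8)$, all $d_i$ are at most $3$, and at most two of them exceed $1$;
\item $\Phi=\rE_7$ and $\Psi$ is of type $(3\rA_1)''$, the class of $3\rA_1$ not contained in a $\rD_4$.
\end{enumerate}
In (2)--(4) the pair is understood to be positive.
\end{thm}

Let $M=N^*$. As in \cite{Z19}, let $\overline{\Delta^+_{\bs}}$ be the restriction of the cluster complex of $\bs$ to the fixed space $M_{\R}^{\Pi}$, which carries the scattering diagram $\mathfrak D_{\bar\bs}$. By a \emph{subfan} of $\overline{\Delta^+_{\bs}}$ we mean a class of its chambers connected through facets. Cluster structures and their non-equivalence are as in \cite[Definitions 4.9 and 4.11]{Z19}.

\begin{thm}\label{thm:B}
(Section \ref{sec:folding}) Let $\bar\bs$ be any folding of the seed of any Looijenga pair.
\begin{enumerate}
\item The projection $M^{\Pi}_{\R}\to V$ induces a bijection from the subfans of $\overline{\Delta^+_{\bs}}$ to the regions.
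\item Let $\tilde\cA\supset\cA_{{\rm prin},\bar\bs}$ be glued from the tori of all chambers of $\overline{\Delta^+_{\bs}}$. The tori of each subfan cover $\tilde\cA$ up to codimension $2$. The resulting cluster structures are pairwise non-equivalent.
\item There are no others: every atlas of cluster torus charts of $\tilde\cA$ is contained in the atlas of one subfan.
\item All these cluster structures have the same theta basis, that is, the same set of theta functions that are Laurent polynomials.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:C}
(Subsections \ref{sub:D} and \ref{sub:E}) Let $(Y,D)$ be positive and not acyclic.
\begin{enumerate}
\item The maximal folding of \cite{Z19} has exactly two cluster structures, those of $\Delta^{\pm}_{\bar\bs}$. They agree up to codimension $2$ and have the same theta basis.
\item In type $\rD_n$ the number of cluster structures is $2^{\#\{j\,:\,k+a_j\ge4\}}$. In particular the $2^{m-1}$ subfans of \cite[Conjecture 4.13]{Z19} are distinct, and they exhaust $\overline{\Delta^+_{\bs}}$.
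\item For $\Phi=\rE_8$ and $\Psi=\rA_4$ there are exactly $30$ cluster structures.
\end{enumerate}
\end{cor}

The main step is Theorem \ref{thm:surface}, which classifies the open tori of the singular surface $U$ up to mutation. On a smooth surface there is a single class. This is due to Hacking and Keating \cite{HK}, building on Blanc \cite{Bl}; see also Corti \cite{Co}. For generic pairs, McDuff and Siegel \cite{MS} identify the graph of toric models with the exchange graph, and Proposition \ref{prop:charts} is a folded version of that statement. Our proof joins two tori by a path on the boundary of the effective cone, an idea taken from the approach of Hacon and McKernan to the Sarkisov program \cite{HM}. The obstruction is related to the fact that surfaces of cluster type have only singularities of type $\rA$ \cite[Proposition 5.1]{EFM}.

Besides \cite{Z19}, special cases of Theorem \ref{thm:A} appear in work of Cecotti and Del Zotto \cite{CDZ} on the unfolded quivers of type $\rE$, and of Kaufman and Greenberg \cite{KG}, whose quivers include some foldings of type $\rD$. Seven \cite{Se} treats maximal green sequences of $3\times3$ matrices. We use \cite[Theorem 1.1]{Z19} in the proof of Theorem \ref{thm:A}, but not in that of Theorem \ref{thm:B}.

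\section{Preliminaries on Looijenga pairs}

We work over $\C$. A Looijenga pair $(Y,D)$ consists of a smooth projective surface and a connected singular nodal anticanonical curve, which may be irreducible. Let $\omega$ be a $2$-form with divisor $-D$. Toric blowups, that is, blowups at nodes of $D$, do not affect $Y\setminus D$, $D^\perp$, the roots or positivity, and we perform them freely. The divisors over $Y$ along which $\omega$ has a pole are the boundary components of the toric blowups. We call them \emph{boundary divisors}.

\subsection{Toric models and roots.}

A \emph{toric model} presents a toric blowup of $(Y,D)$ as an iterated blowup of a smooth toric pair at smooth points of its boundary, the \emph{centres}. We identify the model with its open torus $T\subset Y\setminus D$. The toric divisors of $T$ are the boundary divisors. Over a centre of multiplicity $d$ lies a chain of $d-1$ internal $(-2)$-curves, followed by a $(-1)$-curve that meets $D$. We write $G_a$ for the classes of the total transforms of the exceptional curves, one for each blowup. The identification $D^{\perp}\simeq K$ is $\alpha\mapsto\sum_a(\alpha\cdot G_a)e_a$.

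A \emph{monomial} on $T$ is a nonzero scalar multiple of a character. Suppose that a centre is the point $(-1,0)$ in monomial coordinates $(x,y)$. Then $(x,y/(1+x))$ are coordinates of another toric model, in which one blowup has moved from $(-1,0)$ to $(-1,\infty)$. This is the \emph{elementary transformation} at that centre.

\begin{thm}[{\cite[Proposition 3.27 and Theorem A.4]{HK}}]\label{thm:HK}
Any two toric models of a Looijenga pair are connected by elementary transformations.
\end{thm}

A \emph{root} is a class in $D^{\perp}$ that becomes the class of an internal $(-2)$-curve under parallel transport in some deformation of the pair. The \emph{period point} is the restriction map $D^{\perp}\to{\rm Pic}^0(D)\simeq\C^*$. We use two facts from \cite{GHK12}. Every homomorphism $D^\perp\to\C^*$ is the period point for some position of the centres of a given toric model (Proposition 2.9 there). Every root of trivial period is obtained from an internal $(-2)$-curve by reflections in such curves (Section 3 there).

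\begin{lem}\label{lem:sign}
Fix a toric model and a root $\alpha$. Either $\alpha=G_a-G_b$ for some $a,b$, or the numbers $\alpha\cdot G_a$ are all nonnegative or all nonpositive.
\end{lem}

\begin{proof}
Move the centres so that the period point has kernel $\Z\alpha$. If two centres coincide, some $G_a-G_b$ lies in the kernel and equals $\pm\alpha$. Otherwise the $G_a$ are irreducible curves. The pair has an internal $(-2)$-curve, whose class must be $\pm\alpha$. This curve meets each $G_a$ nonnegatively.
\end{proof}

\subsection{Positive pairs.}

We call a toric model \emph{acyclic} if the rays of the divisors carrying its centres lie in an open half-plane. A pair is acyclic if it has such a model. The next lemma is a form of Mandel's classification \cite{Ma}. We include a proof because we need it for non-generic pairs.

\begin{lem}\label{lem:positive}
A positive pair is acyclic, or else is obtained, up to toric blowups and blowdowns, by blowing up smooth boundary points of one of the following:
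\begin{itemize}
\item[$(\rD_n)$] $\PP^2$ with a line and a conic, once on the line and $n\ge4$ times on the conic;
\item[$(\rE_n)$] $\PP^2$ with a nodal cubic, $n\in\{6,7,8\}$ times.
\end{itemize}
\end{lem}

\begin{proof}
Blow down $(-1)$-components of $D$ for as long as $D$ is reducible. Suppose that $D$ ends up irreducible. Then $D^2>0$, so $Y$ is a weak del Pezzo surface. If $D^2\le3$ it is a blowup of $\PP^2$, and we are in case $(\rE_n)$. If $D^2\ge4$, blow up the node. A cycle whose components all have square at most $-2$ is negative semidefinite. So we may assume that $D$ is reducible and has a component with $D_1^2\ge0$.

Suppose that $D=D_1+D_2$ with $D_1^2=0\ge D_2^2$. Then $|D_1|$ is a ruling. Contracting $n=4-D_2^2$ curves in its fibres gives a surface $\mathbb F_e$. The image of $D_2$ is irreducible and has intersection number $1-e$ with the minimal section, so $e\le1$. By changing the last contraction we can arrange $e=1$. Contracting the minimal section gives case $(\rD_n)$.

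In the remaining cases, after relabelling and toric blowups, $D_1^2=0$ and $D$ has at least four components. The neighbours $D_0,D_2$ of $D_1$ are disjoint sections of the ruling $|D_1|$, and the other components lie in a single fibre $F_0\neq D_1$. If $F_0\not\subset D$, one of its other components meets $D$ and is therefore a $(-1)$-curve. It does not meet $D_0$. Contract such curves until $F_0\subset D$. In every other fibre, contract all components except the one meeting $D_0$. The complement of the boundary is now a $\C^*$-bundle over $\C^*$, and the pair is toric. The centres lie on $D_2\cup F_0$, whose rays lie in an open half-plane.
\end{proof}

Let $l$ be the class of a line and $G_1,\dots,G_n$ the exceptional classes over the conic or the cubic. In case $(\rD_n)$, let $G_0$ be the one over the line. Then $D^{\perp}$ has a basis consisting of the $G_a-G_{a+1}$ $(1\le a<n)$ and of $l-G_0-G_1-G_2$, respectively $l-G_1-G_2-G_3$. Each of these classes becomes a $(-2)$-curve when two centres collide or three become collinear. So they are roots, and they remain roots after further blowups of boundary points, which can be moved to general position. They form a Dynkin diagram of type $\rD_n$ or $\rE_n$, and $\Phi$ is the corresponding root system.

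For an acyclic model, $K$ contains no nonzero vector with nonnegative entries. By Lemma \ref{lem:sign} all roots have the form $G_a-G_b$, so no four of them form a $\rD_4$ diagram.

\section{Torus charts on singular log Calabi-Yau surfaces}\label{sec:surface}

In this section $(Y,D)$ is a Looijenga pair such that the complete curves in $Y\setminus D$ form disjoint chains of $(-2)$-curves. We assume that $D$ has at least three components. Let $R\subset D^\perp$ be spanned by these curves, let $Y\to S$ be their contraction, and put $U=S\setminus D$. The space
\[
V=\Cl(U)_{\R}=N^1(S)_{\R}\big/\textstyle\sum_j\R D_j
\]
is dual to $(D^{\perp}/R)_{\R}$, by pullback to $Y$ and intersection. Let $\pi\colon N^1(S)_\R\to V$ be the projection. We define $\cE$, barriers and regions as in subsection \ref{sub:setup}. Thus $\cE$ is the image under $\pi$ of the big cone.

The pair is positive if and only if some combination of the $D_j$ is big. Indeed, a class of positive square is big up to sign. Conversely, if such a combination is big then so is $D$, and the nef part of $D$ is supported on $D$ and has positive square. Hence positivity is equivalent to $0\in\cE$, that is, to $\cE=V$.

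\subsection{Charts and exceptional curves.}

\begin{defn}
A \emph{chart} of $U$ is a toric model $T$ of $(Y,D)$ that contracts all complete curves of $Y\setminus D$.
\end{defn}

The complement of a chart in $U$ is a disjoint union of curves $E_i$, one over each centre. They generate $\Cl(U)$. Let $\kappa(T)\subset V$ be the cone they span. The \emph{mutation} of $T$ at a centre of multiplicity $d$ is the $d$-fold elementary transformation, with coordinates $(x,y/(1+x)^d)$. It is again a chart. It replaces the curve over that centre by the closure of $\{x=-1\}$ and keeps the other $E_i$.

An \emph{exceptional curve} is an irreducible curve $E\subset S$ with $E\not\subset D$ and $E^2<0$. A \emph{system} is a set of pairwise disjoint exceptional curves.

\begin{lem}\label{lem:exc}
The strict transform $\tilde E$ of an exceptional curve is a $(-1)$-curve with $\tilde E\cdot D=1$. It meets at most one chain, and does so transversally at one point of an end component. A set of exceptional curves is a system if and only if its intersection matrix is negative definite.
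\end{lem}

\begin{proof}
The first statement follows by adjunction, because $\tilde E$ meets $D$. The curve $\tilde E$ and the chains span a negative definite lattice. If $\tilde E$ met two $(-2)$-curves $C,C'$, or met $C=C'$ twice, then $(2\tilde E+C+C')^2\ge0$. If it met a curve $C$ with two neighbours $C',C''$, then $(2\tilde E+2C+C'+C'')^2\ge0$. Both are impossible. Finally, if two exceptional curves meet, their strict transforms are joined by a possibly empty chain of $(-2)$-curves. The sum of all these curves has nonnegative square.
\end{proof}

Given a system $\sigma$, we can therefore blow down its $(-1)$-curves and then the chains that they meet. The result is a pair $(Y_\sigma,D)$ of the same kind, with surfaces $S_\sigma$ and $U_\sigma=U\setminus\bigcup\sigma$. The charts of $U_\sigma$ are the charts of $U$ that avoid $\sigma$. A mutation in $U_\sigma$ is also a mutation in $U$, since in either surface $d$ is the order of $y$ along the curve being replaced.

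\subsection{The acyclic case.}

\begin{lem}\label{lem:acyclic}
An acyclic toric model $T_0$ is a chart, and every chart is mutation equivalent to it.
\end{lem}

\begin{proof}
Choose a primitive character $f$ of $T_0$ that vanishes along all divisors carrying centres. Then $f$ is regular on $Y\setminus D$, and $T_0=\{f\ne0\}$. On a complete curve $f$ is constant, hence zero because $T_0$ is affine. So $T_0$ is a chart. The function $f$ has irreducible general fibre, vanishes along some boundary divisor, and extends to a morphism from a toric blowup of $Y$ to $\PP^1$.

For a chart $T$, consider the sum over its centres of the pole order of $f$ along the divisor carrying the centre. Choose $T$ to minimize this sum in a given mutation class. The restriction $f|_T$ is a Laurent polynomial vanishing along a toric divisor, so its exponents lie in an open half-plane $O$. Let $P\subset O\cup\{0\}$ be the Newton polygon of $f-c$ for general $c$. For a primitive cocharacter $u$, the pole order of $f$ along $D_u$ is $h(u)=-\min_Pu\geq0$.

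Suppose that $\dim P=2$. The centrally symmetric polygon ${\rm conv}(P\cup-P)$ has at least two consecutive vertices in $O$. The edge joining them is an edge of $P$ and is disjoint from $-P$. Its primitive inner normal $u$ therefore satisfies $h(u)>h(-u)\ge0$. In the toric surface, the closure of $\{f=c\}$ meets the open orbit of $D_u$. On the toric blowup of $Y$ it does not meet $D_u$, because $f$ is a morphism with a pole there. Hence $D_u$ carries a centre. Mutation at this centre replaces $h(u)$ by $h(-u)$ in our sum and keeps the other terms, a contradiction.

So $P$ is a segment, and $f|_T$ is a polynomial without constant term in one character. Since its general fibre is irreducible, it is a monomial. Hence $T\subset T_0$. A birational morphism of tori is an isomorphism, so $T=T_0$.
\end{proof}

Let $\cE^{\circ}$ be the set of $v\in\cE$ such that no four roots vanishing at $v$ form a $\rD_4$ diagram.

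\begin{lem}\label{lem:link}
Let $\sigma$ be a system whose linear span in $V$ meets $\cE^{\circ}$. Then there are charts avoiding $\sigma$, and they are all mutation equivalent.
\end{lem}

\begin{proof}
Let $v\in\cE^\circ$ lie in the span. It lifts to a big class that is a combination of $\sigma$ and the $D_j$. Its pushforward to $S_\sigma$ is a big combination of the $D_j$, so $(Y_\sigma,D)$ is positive. If this pair were not acyclic, Lemma \ref{lem:positive} and the discussion after it would give a $\rD_4$ diagram of roots of $Y$ pulled back from $Y_\sigma$. These roots vanish on $\sigma$, hence at $v$, which is excluded. So Lemma \ref{lem:acyclic} applies to $U_\sigma$.
\end{proof}

\subsection{Mutations do not cross barriers.}

\begin{lem}\label{lem:barrier}
No barrier meets the interior of a cone $\kappa(T)$. If two charts share all but at most one of their curves $E_i$, then the interiors of their cones overlap.
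\end{lem}

\begin{proof}
The space $R_\R$ is spanned by differences $G_a-G_b$. The only roots in the span of all differences are the differences themselves, and no four of these form a $\rD_4$ diagram. So a barrier $H$ is the kernel of a root $\alpha\notin R_\R$. Suppose that $H$ meets the interior of $\kappa(T)$. Then $\alpha$ takes both signs on the $E_i$. The pullback of $E_i$ to $Y$ is the average of the classes $G_a$ over its centre, so $\alpha$ takes both signs on the $G_a$. By Lemma \ref{lem:sign} it is a difference. The annihilator $R_\R+\R\alpha$ of $H$ is then spanned by differences, a contradiction.

The divisor of a character of nonzero order along $E_k$ expresses the class of $E_k$ through the other $E_i$. So the other $E_i$ span a cone of full dimension. This gives the second statement.
\end{proof}

\subsection{The boundary of the effective cone.}

Let $\mathcal B$ be the set of classes $Z$ on the boundary of the pseudoeffective cone of $S$ with $\pi(Z)\in\cE$. For a system $\sigma$, let $\langle\sigma,D\rangle$ be the closed cone spanned by $\sigma$ and the components of $D$.

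\begin{lem}\label{lem:boundary}
One can attach a system $\sigma(Z)$ to each $Z\in\mathcal B$ so that:
\begin{enumerate}
\item $Z\in\langle\sigma(Z),D\rangle$;
\item if $Z\in\langle\sigma,D\rangle$ for a system $\sigma$, then $Z\in\langle\sigma\cap\sigma(Z),D\rangle$;
\item $\sigma(Z)$ takes finitely many values on each compact subset of $\mathcal B$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a nef class $L\ne0$ with $L\cdot Z=0$. Every such class satisfies
\begin{equation}\label{eq:LD}
L\cdot D>0 .
\end{equation}
Otherwise $L$ would be orthogonal to all $D_j$. It would then define a nonzero linear form on $V$ that is nonnegative on curves, hence positive on $\cE$.

Let $Z=Z_++Z_-$ be the Zariski decomposition. The class $L$ is orthogonal to $Z_+$ and to the components of $Z_-$. If $Z_+=0$, let $\sigma(Z)$ consist of the components of $Z_-$ that are not in $D$. This is a system by Lemma \ref{lem:exc}.

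Suppose that $Z_+\ne0$. By the Hodge index theorem, $L^2=0$ and $Z_+$ is proportional to $L$. We claim that $L$ is proportional to the fibre class of a ruling. Pull $L$ back to $Y$. It lies in the closed cone of curves, and $K_Y\cdot L<0$ by \eqref{eq:LD}. By the cone theorem and $L^2=0$, it is orthogonal to a $K_Y$-negative extremal curve $C$. If $C^2\ge0$, then $C$ is proportional to $L$ and is a fibre of a ruling. Otherwise $C$ is a $(-1)$-curve; we contract it and repeat. This proves the claim. The ruling contracts the chains, so it is defined on $S$.

Since $D$ has degree $2$ on the fibres and at least three components, some fibre contains a component of $D$. Call such fibres \emph{special}. Let $\sigma(Z)$ consist of the curves not in $D$ that are components of $Z_-$ or of a special fibre. These curves lie in fibres and exhaust none of them. So they have negative definite intersection matrix and form a system. Statement (1) holds because $Z_+$ is a multiple of a special fibre.

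For (2), let $B$ be an effective $\R$-divisor of class $Z$ supported on $\sigma\cup D$. Then $B-Z_-$ is effective, of class $Z_+$. It is therefore zero or a positive combination of whole fibres. These fibres are special, because $\sigma$ is negative definite. Hence $B$ is supported on $\sigma(Z)\cup D$.

Suppose that (3) fails. Then there are $Z_k\to Z$ in $\mathcal B$ and distinct curves $C_k\in\sigma(Z_k)$. Fix an ample class $A$. Choose nef classes $L_k$ orthogonal to $Z_k$ with $A\cdot L_k=1$; then $L_k\cdot C_k=0$. Negative curves are determined by their classes, so $A\cdot C_k\to\infty$. After passing to a subsequence, $L_k\to L$ and $C_k/(A\cdot C_k)\to C$, with $L$ and $C$ nonzero. We have $L\cdot Z=L\cdot C=0$. Since $-1\le C_k^2<0$ and $C_k\cdot D=1$, we also have $C^2=C\cdot D=0$. By the Hodge index theorem $L$ is proportional to $C$, which contradicts \eqref{eq:LD}.
\end{proof}

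\subsection{Classification of charts.}

\begin{thm}\label{thm:surface}
Suppose that $U$ has a chart. Then the barriers are locally finite in $\cE$. Sending $T$ to the region that contains the interior of $\kappa(T)$ gives a bijection from mutation classes of charts to regions.
\end{thm}

\begin{proof}
No $\rD_4$ diagram of roots lies in $R_\R$. So $\cE^\circ$ is obtained from $\cE$ by removing the barriers and countably many subspaces of codimension at least $2$. In particular it is dense.

Take a small closed ball $B\subset\cE$ and lift it affinely to the big cone. From each lifted class subtract the largest multiple of $D$ that leaves it pseudoeffective. The resulting classes lie in a compact subset of $\mathcal B$. By Lemmas \ref{lem:boundary} and \ref{lem:link}, finitely many cones $\kappa(T)$ cover $B\cap\cE^{\circ}$, and hence $B$. By Lemma \ref{lem:barrier}, a barrier meeting the interior of $B$ contains a facet of one of these cones. This proves local finiteness. Lemma \ref{lem:barrier} shows that our map is well defined, and the covering shows that it is surjective.

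Now let $T_0,T_1$ be charts with the same region. After a toric blowup, both toric models are morphisms on $Y$. Regions are convex, so we can choose interior points $v_0\in\kappa(T_0)$ and $v_1\in\kappa(T_1)$ such that the segment $[v_0,v_1]$ lies in $\cE^\circ$. Lift $v_0,v_1$ to nonnegative combinations $Z_0,Z_1$ of the curves $E_i$ of the respective charts. For $0\le t\le1$ put
\[
Z_t=(1-t)Z_0+tZ_1-\lambda(t)D,
\]
where $\lambda(t)\geq0$ is maximal such that this class is pseudoeffective. Intersecting with ample classes pulled back from the two toric surfaces shows that $\lambda(0)=\lambda(1)=0$. The function $\lambda$ is concave and upper semicontinuous on $[0,1]$, hence continuous. So $Z_t$ is a path in $\mathcal B$ lying over $\cE^\circ$.

By Lemma \ref{lem:link}, the charts avoiding $\sigma(Z_t)$ determine a mutation class $c(t)$. Suppose that $Z_t\in\langle\sigma,D\rangle$ for a system $\sigma$. By Lemma \ref{lem:boundary}(2), Lemma \ref{lem:link} applies to both $\sigma$ and $\sigma\cap\sigma(Z_t)$. So there are charts avoiding $\sigma$, and they belong to $c(t)$. Thus $c$ is constant on each closed set $\{t:Z_t\in\langle\sigma,D\rangle\}$. By Lemma \ref{lem:boundary}, finitely many of these sets cover $[0,1]$, so $c$ is constant. Taking for $\sigma$ the curves of $T_0$ and of $T_1$ gives $T_0\in c(0)$ and $T_1\in c(1)$. The two charts are therefore mutation equivalent.
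\end{proof}

\section{Folding and cluster structures}\label{sec:folding}

We return to the notation of subsection \ref{sub:setup} and prove Theorem \ref{thm:B}.

\subsection{Invariant chambers.}

Consider the cluster algebra of $\bs$ with initial cluster $(x_a)$ and invertible principal coefficients $(y_a)$. Put $X_a=z^{e_a}=y_a\prod_bx_b^{\epsilon_{ab}}$. We recall the following from \cite{FZ,GHKK}. For a seed $\bt$ mutation equivalent to $\bs$,
\begin{equation}\label{eq:sep}
x_{a;\bt}=x^{g_{a;\bt}}F_{a;\bt}(X),\qquad
X_{a;\bt}=z^{c_{a;\bt}}\prod_bF_{b;\bt}(X)^{\epsilon^{\bt}_{ab}},\qquad
\epsilon^{\bt}_{ab}=\{c_{a;\bt},c_{b;\bt}\}.
\end{equation}
The polynomials $F_{a;\bt}$ have nonnegative coefficients and constant term $1$. The vectors $c_{a;\bt}$ are sign-coherent and form a basis of $N$. The dual basis $g_{a;\bt}$ spans the chamber $\cC_\bt$ of $\Delta^+_\bs$, which determines the seed up to labelling. The exchange relation is
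\begin{equation}\label{eq:exch}
x_{k;\bt}\,x'_{k;\bt}=y^{[-c_{k;\bt}]_+}\,(1+X_{k;\bt})\prod_bx_{b;\bt}^{[-\epsilon^{\bt}_{kb}]_+}.
\end{equation}
The group $\Pi$ permutes the chambers. We call $\bt$ \emph{invariant} if $\Pi$ preserves $\cC_\bt$.

\begin{lem}\label{lem:inv}
The seed $\bt$ is invariant if and only if $R$ is spanned by differences $c_{a;\bt}-c_{b;\bt}$.
\end{lem}

\begin{proof}
If $R$ is so spanned, the interior point $\sum_ag_{a;\bt}$ of $\cC_\bt$ lies in $R^{\perp}=M_\R^\Pi$, so $\bt$ is invariant. Conversely, let $\bt$ be invariant. A transposition $(a\,b)\in\Pi$ acts on $N$ as a reflection and permutes the $c$-vectors. It therefore transposes two of them, and their difference is $\pm(e_a-e_b)$.
\end{proof}

No $c$-vector lies in $R$, by sign-coherence. So the chambers of $\overline{\Delta^+_\bs}$ are the cones $\cC_\bt\cap M^\Pi_\R$ with $\bt$ invariant. For such $\bt$, we call the $\Pi$-orbits of its indices \emph{blocks}. They correspond to the facets of this cone. Mutating at all indices of a block preserves the condition of Lemma \ref{lem:inv} and gives the chamber across the corresponding facet. Subfans are thus the classes of invariant seeds under block mutations.

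Let $q$ be the specialization $x_a\mapsto x_i$, $y_a\mapsto y_i$ for $a\in I_i$. For invariant $\bt$, the function $\bar x_{i;\bt}=q(x_{a;\bt})$ is nonzero and depends only on the block $i$ of $a$. These functions form the cluster of a folded seed $\bar\bt$. By \eqref{eq:exch}, block mutations specialize to mutations of $\bar\bt$. By the Laurent phenomenon for $\bs$, any two folded clusters are Laurent polynomials in each other. Taking an invariant $\bt$ as the initial seed changes cluster variables only by monomials in the coefficients, so we are free to do so.

\subsection{Chambers and charts.}

For $\phi\in\Hom(K,\C^*)$, let $T_\phi$ be the fibre of $\Spec\C[N]\to\Spec\C[K]$ over $\phi$. It is a two-dimensional torus. Let $D_a$ be its toric divisor with $\ord_{D_a}z^n=\{n,e_a\}$, and let $p_a$ be the point of $D_a$ where $X_a=-1$. Blowing up all $p_a$, with repetitions, gives a pair $(Y,D)$. Its period point is $\phi$, up to sign conventions \cite[\S5]{GHK15}.

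On $T_\phi$, the mutation $z^n\mapsto z^n(1+X_k)^{-\{n,e_k\}}$ is the elementary transformation at $p_k$. Inductively, every seed $\bt$ gives a toric model $T_\bt$ of $(Y,D)$, with nonconstant monomials $X_{a;\bt}$ and centres $p_{a;\bt}$. This holds for every $\phi$. By \eqref{eq:exch} and induction, it follows that
\begin{equation}\label{eq:vertical}
\text{no $F_{a;\bt}$ vanishes identically on a fibre $T_\phi$.}
\end{equation}

From now on $\phi$ is a very general point of $\Hom(K/R,\C^*)$. Then $p_{a;\bt}=p_{b;\bt}$ if and only if $c_{a;\bt}-c_{b;\bt}\in R$. A complete curve in $Y\setminus D$ not contracted by the model $T_\bs$ would give a nonzero element of $K$ with nonnegative entries and trivial period. Such an element would lie in $R$, which is impossible. So we are in the setting of section \ref{sec:surface}, with the same $R$, and $T_\bs$ is a chart of $U$.

\begin{prop}\label{prop:charts}
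The map $\cC_\bt\mapsto T_\bt$ is a bijection from invariant chambers to charts of $U$. It takes block mutations to mutations of charts.
\end{prop}

\begin{proof}
The differences $c_{a;\bt}-c_{b;\bt}$ that lie in $R$ span a primitive sublattice. Its rank is the number of $(-2)$-curves contracted by the model $T_\bt$. By Lemma \ref{lem:inv}, $T_\bt$ is a chart if and only if $\bt$ is invariant. In that case the blocks correspond to the distinct centres, which gives the second statement. Surjectivity follows from Theorem \ref{thm:HK}.

Normalize $\omega$ by $d\log z^n\wedge d\log z^{n'}=\{n,n'\}\omega$. Mutations preserve this form. Hence $X_{a;\bt}$ is the unique monomial $X$ on $T_\bt$ with $X(p_{a;\bt})=-1$ and $d\log f\wedge d\log X=\ord(f)\,\omega$ for all monomials $f$, where the order is taken along the divisor carrying $p_{a;\bt}$. So the chart determines the set of functions $X_{a;\bt}$ on $T_\phi$. As $\phi$ is very general, it determines the set of $q(X_{a;\bt})$. By \eqref{eq:sep} it then determines the $c_{a;\bt}$ modulo $R$. These cut out $\cC_\bt\cap M^\Pi_\R$, which contains an interior point of $\cC_\bt$.
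\end{proof}

For any seed $\bt$, let $E_{a;\bt}$ be the curve in $U$ given by the $(-1)$-curve over $p_{a;\bt}$. Write $E_a=E_{a;\bs}$.

\begin{lem}\label{lem:div}
On $U$ we have $\dv F_{a;\bt}=E_{a;\bt}-\sum_b\langle e_b,g_{a;\bt}\rangle E_b$.
\end{lem}

\begin{proof}
Consider the last curve over a centre of multiplicity $d$. The order of a monomial along it is $d$ times the order along the divisor carrying the centre. The fibre $\{X_{k;\bt}=-1\}$ is a reduced chain. Its ends are $E_{k;\bt}$ and the curve $E'_{k;\bt}$ attached to $k$ after mutation at $k$, and its other components are contracted in $U$. Therefore
\[
\dv X_{k;\bt}=\sum_b\epsilon^\bt_{kb}E_{b;\bt},\qquad
\dv(1+X_{k;\bt})=E_{k;\bt}+E'_{k;\bt}-\sum_b[-\epsilon^\bt_{kb}]_+E_{b;\bt}.
\]
The mutation at $k$ does not change $E_{a;\bt}$ for $a\ne k$, even when $p_{a;\bt}$ lies on this fibre.

To an expression $x^mf(X)$ assign the divisor $\sum_bm_bE_b+\dv f$. By the first formula, each $y_a$ is assigned zero. By the second formula, \eqref{eq:exch} and induction, $x_{a;\bt}$ is assigned $E_{a;\bt}$.
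\end{proof}

By Lemma \ref{lem:div}, for invariant $\bt$ the cone $\kappa(T_\bt)$ is the image of $\cC_\bt\cap M_\R^\Pi$ in $V$. So Theorem \ref{thm:surface} and Proposition \ref{prop:charts} prove Theorem \ref{thm:B}(1).

\subsection{Cluster structures.}

For invariant $\bt$, let $\TT_\bt=\Spec\C[\bar x_{i;\bt}^{\pm1},y_i^{\pm1}]$. The tori of the subfan of $\bt$ form the atlas of $\cA_{{\rm prin},\bar\bt}$. All the $\TT_\bt$ have the same function field, and we regard prime divisors as valuations of this field. The group $\Gamma=(\C^*)^{\bar I}$ acts by scaling the $x_i$ and fixing the $q(X_a)$. It acts on each $\TT_\bt$ by translations, and the fibre of $\TT_\bt/\Gamma$ over $\phi$ is $T_\bt$.

\begin{prop}\label{prop:codim}
Let $\bt,\bt'$ be invariant. Every prime divisor of $\TT_{\bt'}$ is a prime divisor of $\TT_\bt$ or of one of the tori adjacent to $\TT_\bt$.
\end{prop}

\begin{proof}
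We may take $\bt'=\bs$. By \eqref{eq:vertical}, every component of the zero locus of $\bar x_{i;\bt}$ in $\TT_\bs$ dominates $\Hom(K/R,\C^*)$. By Lemma \ref{lem:div}, it cuts out the curve $E_{i;\bt}$ on the very general fibre. The curves $E_{i;\bt}$ are distinct, and mutation at $i$ changes $E_{i;\bt}$. So along a prime divisor $Z\subset\TT_\bs$ at most one $\bar x_{i;\bt}$ vanishes, and if it does, then $\bar x'_{i;\bt}$ does not. After replacing $\bt$ by a neighbour if necessary, all $\bar x_{i;\bt}$ are units along $Z$. The two clusters are Laurent polynomials in each other, so
\[
\TT_\bs\setminus\{\textstyle\prod_i\bar x_{i;\bt}=0\}=\TT_\bt\setminus\{\textstyle\prod_ix_i=0\}.
\]
Hence $Z$ is a prime divisor of $\TT_\bt$.
\end{proof}

All the varieties $\cA_{{\rm prin},\bar\bt}$ thus have the same prime divisors and the same ring of regular functions. Each $\TT_\bt$ is a principal open subset of the spectrum of this ring, and $\tilde\cA$ is their union. Distinct chambers give distinct tori by Proposition \ref{prop:charts}. This proves Theorem \ref{thm:B}(2).

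The prime divisors of $\tilde\cA$ outside $\TT_\bt$ are the loci $\{\bar x_{i;\bt}=0\}$. Each is reduced and irreducible, because on the adjacent torus it is defined by $1+q(X_{a;\bt})$, where $q(X_{a;\bt})$ is a primitive character. The next proposition proves Theorem \ref{thm:B}(3).

\begin{prop}\label{prop:all}
Let $\TT$ be a torus birational to $\tilde\cA$, all of whose prime divisors are prime divisors of $\tilde\cA$. Then $\TT=\TT_\bt$ for an invariant $\bt$. If $\TT_\bt$ and $\TT_{\bt'}$ are adjacent in some atlas of cluster torus charts, then $\bt$ and $\bt'$ belong to the same subfan.
\end{prop}

\begin{proof}
Call a form \emph{logarithmic} if it is a linear combination of products of forms $d\log f$. A logarithmic form that is regular on a torus is translation invariant. Indeed, on a smooth toric compactification it is a section of the trivial bundle of forms with logarithmic poles.

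Let $\Omega$ be the invariant volume form of $\TT_\bs$, and let $\xi$ be a vector field of the action of $\Gamma$. The forms $\Omega$ and $\iota_\xi\Omega$ are logarithmic and regular on $\cA_{{\rm prin},\bar\bs}$. So they are regular, and hence invariant, on $\TT$. Thus $\xi$ is invariant on $\TT$, and $\Gamma$ acts on $\TT$ by translations. The functions $z^n$, $n\in K/R$, are units on $\tilde\cA$, hence monomials on $\TT/\Gamma$. The very general fibre $T$ of $\TT/\Gamma\to\Hom(K/R,\C^*)$ is therefore a torus birational to $U$.

By Proposition \ref{prop:codim}, outside codimension $2$ the torus $\TT$ is covered by $\Gamma$-invariant open subsets of $\TT_\bs$ and of its neighbours. So every prime divisor of $T$ is a prime divisor of $U$. In particular $\omega$ is regular, and hence invariant, on $T$. The toric divisors of a smooth toric compactification $\bar Y\supset T$ are then boundary divisors. After a toric blowup, all prime divisors of $\bar Y$ appear on $Y$, so $Y\to\bar Y$ is a morphism. Since $\omega$ has no zeros on $Y$, this morphism blows up only boundary points. Performing the blowups at nodes first, we see that $T$ is a toric model. It contracts the internal $(-2)$-curves, as these are not divisors of $U$. So $T$ is a chart, and $T=T_\bt$ by Proposition \ref{prop:charts}.

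No $E_{i;\bt}$ is a divisor of $T$, so no $\{\bar x_{i;\bt}=0\}$ is a divisor of $\TT$. The $\bar x_{i;\bt}$ are thus units on $\TT$. The resulting birational morphism of tori $\TT\to\TT_\bt$ is an isomorphism.

For the second statement take $\bt=\bs$. A mutation of any cluster variety is an open embedding outside the zero locus of a binomial. So the divisors $\{\bar x_{i;\bt'}=0\}$ that meet $\TT_\bs$ are defined by irreducible factors of one binomial. They are also defined by polynomials $q(F_{a;\bt'})$, which have nonnegative coefficients. At most one irreducible factor of a binomial has this property up to a unit. Hence $T_\bs$ and $T_{\bt'}$ share all but at most one of their curves. By Lemma \ref{lem:barrier} they have the same region.
\end{proof}

\subsection{Theta functions.}

Write $z^u$ for a Laurent monomial in the $x_a$ and $y_a$. The theta function $\vartheta_u$ with leading term $z^u$ lies in the domain $\C[[X]][X^{-1},x^{\pm1}]$, which we call the \emph{completion}. Let $Q\in M_\R$ be orthogonal to no nonzero vector of $\Z_{\geq0}^I$. For $f$ in the completion, let $f_Q$ be its image under the path-ordered product from $\cC_\bs$ to $Q$. We use four known facts. The first two also hold for folded seeds.

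\begin{itemize}
\item[(a)] Each $(\vartheta_u)_Q$ has nonnegative coefficients \cite[Theorems 1.13 and 3.5]{GHKK}.
\item[(b)] Each $f$ is a unique formal combination of theta functions. The coefficient of $\vartheta_u$ is the coefficient of $z^u$ in $f_Q$, for $Q$ close enough to the $x$-exponent of $u$ \cite[proof of Proposition 6.4]{GHKK}.
\item[(c)] Mark by primes the objects computed with another seed $\bt$ as the initial one. There is a piecewise linear bijection $\tau$ of exponent lattices, lying over a piecewise linear map of $M_\R$, such that
\[
(\vartheta'_{\tau u})'_{\tau Q}=\tau_Q\bigl((\vartheta_u)_Q\bigr)
\]
\cite[Proposition 3.6]{GHKK}. Here $\tau_Q$ is the lattice isomorphism that agrees with $\tau$ over a neighbourhood of $Q$, applied to exponents. If $\vartheta_u$ is a cluster monomial, then $\vartheta'_{\tau u}$ is the same function. The map $\tau$ tropicalizes a transition map of the dual cluster variety, so it depends only on the chamber $\cC_\bt$ \cite[\S\S2 and 4]{GHKK}.
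\item[(d)] For general $Q\in M_\R^\Pi$, the path-ordered product is $\Pi$-invariant and specializes to that of $\mathfrak D_{\bar\bs}$ \cite[Theorem 2.20]{Z20}. Thus $q(f_Q)=(qf)_Q$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:B}(4)]
Let $\bt$ be invariant. Let $f=\bar\vartheta_r$ be a theta function of $\bar\bs$ that is a Laurent polynomial. It is regular on $\cA_{{\rm prin},\bar\bs}$ by \cite[Proposition 7.1]{GHKK}, hence on $\TT_\bt$ by Proposition \ref{prop:codim}. By symmetry it suffices to show that $f$ is a theta function of $\bar\bt$.

The map $\tau$ depends only on $\cC_\bt$, so it commutes with $\Pi$. So does $\tau_Q$, for general $Q\in M^\Pi_\R$. On exponents, $q$ is the projection to the $\Pi$-coinvariants. Hence $\tau_Q$ induces an isomorphism $\bar\tau_Q$ of the folded lattices. After identifying real coinvariants with invariants, these isomorphisms are the linear pieces of the restriction $\bar\tau$ of $\tau$. In particular $\bar\tau$ is a bijection of the folded lattices.

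Choose $u$ with $q(u)=r$. By (a), (b) and (d), $q(\vartheta_u)$ is a nonnegative combination of theta functions of $\bar\bs$, in which $f$ has coefficient $1$. So the support of $f_Q$ is contained in that of $q((\vartheta_u)_Q)$. By (c), the series $\bar\tau_Q(f_Q)$ therefore lies in the completion for $\bar\bt$.

Write $hf=p$, where $h$ is a monomial and $p$ a polynomial in the $x_i$ over $\C[y^{\pm1}]$. By (c) and (d), applied to initial cluster monomials, $\bar\tau_Q(h_Q)=h'_{\tau Q}$ and $\bar\tau_Q(p_Q)=p'_{\tau Q}$. Applying $\bar\tau_Q$ to the identity $h_Qf_Q=p_Q$ gives
\[
h'_{\tau Q}\,\bar\tau_Q(f_Q)=p'_{\tau Q}=h'_{\tau Q}\,f'_{\tau Q}.
\]
The completion is a domain, so $f'_{\tau Q}=\bar\tau_Q(f_Q)$. Now fix a folded exponent $r_1$ and take $Q$ close to its $x$-exponent, so that $\bar\tau_Q(r_1)=\bar\tau(r_1)$. By (b), the coefficient of $\bar\vartheta'_{\bar\tau r_1}$ in $f$ equals the coefficient of $\bar\vartheta_{r_1}$ in $f$. Hence $f=\bar\vartheta'_{\bar\tau r}$.
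\end{proof}

\section{Donaldson-Thomas transformations and the positive cases}\label{sec:positive}

\subsection{The criterion.}\label{sub:DT}

Let $\epsilon$ be a skew-symmetrizable integer matrix of rank $2$ without zero rows. Write $\epsilon_{ij}=\{e_i,e_j\}\delta_j$ with a rational skew form and $\delta_j>0$. Let $\Lambda$ be the quotient of $\bigoplus_i\Z e_i$ by the kernel of the form, oriented by the form. Write the image of $e_i$ as $k_iw_i$, with $w_i$ primitive and $k_i\in\Z_{>0}$. Then
\[
\epsilon_{ij}=k_i\,(w_i\wedge w_j)\,l_j
\]
for some $l_j>0$. The $k_iw_i$ generate $\Lambda$ and $w_j$ is primitive, so $l_j$ is an integer. Put $d_j=k_jl_j$. The vectors $w_j$, repeated $d_j$ times, give the \emph{associated} pair and folding, and $\bar\epsilon_{ij}=k_i^{-1}\epsilon_{ij}k_j$. Conjugation by a positive diagonal matrix commutes with the mutation of exchange matrices and of $c$-matrices. So $\epsilon$ and $\bar\epsilon$ have the same reddening sequences.

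\begin{thm}\label{thm:DT}
The seed $\bar\bs$ has a reddening sequence if and only if $(Y,D)$ is positive and there is no barrier.
\end{thm}

\begin{proof}
By sign-coherence, a reddening sequence for $\bar\bs$ is a sequence of block mutations leading from $\cC_\bs$ to $-\cC_\bs$. If there is one, the interiors of $\kappa(T_\bs)$ and $-\kappa(T_\bs)$ lie in the same region. This region is an open convex cone containing $0$, so it equals $V$. Hence the pair is positive and there is no barrier.

Conversely, let the pair be positive. A generic pair of its deformation type has either an acyclic toric model, or a toric model $\PP^2$ with $(2,2,n-2)$ or $(2,3,n-3)$ centres on the three lines. The last two are the types $\rD_n$ and $\rE_n$; see \cite[\S4]{Ma} and \cite[\S4]{Z19}. By Theorem \ref{thm:HK}, $\bs$ is mutation equivalent to the seed of that model. Acyclic seeds have reddening sequences, and the others have them by \cite[Theorem 1.1]{Z19}. This property is preserved by mutation \cite{Mu} and by reversing all arrows. So $-\cC_\bs$ is a chamber of $\Delta^+_\bs$, and it is clearly invariant. If there is no barrier, Theorem \ref{thm:B}(1) connects it to $\cC_\bs$ by block mutations.
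\end{proof}

It remains to list the barriers of a positive pair. An acyclic pair has none, by the discussion after Lemma \ref{lem:positive}. Otherwise $\Phi$ is $\rD_n$ or $\rE_n$, and $\Psi$ is a parabolic subsystem of type $\rA$. The barriers then correspond to the parabolic subsystems $\Psi'\supset\Psi$ of rank one more that contain a $\rD_4$.

For the maximal folding of \cite{Z19} we have $\dim V=1$, and the origin is a barrier. The two regions are those of $\cC_\bs$ and $-\cC_\bs$. This proves Corollary \ref{cor:C}(1).

\subsection{The case $\Phi\simeq\rD_n$ $(n\ge4)$.}\label{sub:D}

Write $\Phi=\{\pm\xi_a\pm\xi_b\}$. After a signed permutation of the coordinates, $V$ is the subspace on which $k$ of them vanish and the others are equal in groups of sizes $a_1,\dots,a_r$. Thus $\Psi=\rD_k+\sum_j\rA_{a_j-1}$. Here $k\in\{0,2,3\}$, with $\rD_2=2\rA_1$ and $\rD_3=\rA_3$.

Let $v_j$ be the common value of the coordinates in the $j$th group. A root hyperplane in $V$ has the form $v_j=\pm v_{j'}$ or $v_j=0$. The first merges two components of type $\rA$. The second produces a component $\rD_{k+a_j}$. So the barriers are the coordinate hyperplanes $v_j=0$ with $k+a_j\ge4$. This gives case (2) of Theorem \ref{thm:A} and the count in Corollary \ref{cor:C}(2).

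For \cite[Conjecture 4.13]{Z19}, take $n=2m$ and the toric model with $(2,2,n-2)$ centres. We read the folding there as the one with blocks $\{1,2\},\{3,4\},\dots,\{2m+1,2m+2\}$. As coordinates we can take
\[
\tfrac12\bigl(G_1-G_2\pm(G_3-G_4)\bigr)\quad\text{and}\quad
\xi_b=l-\tfrac12(G_1+G_2+G_3+G_4)-G_b\quad(5\le b\le 2m+2).
\]
Then $k=2$ and $a_1=\dots=a_{m-1}=2$, so the regions are the $2^{m-1}$ orthants of $V$.

The conjecture concerns the subfans of the chambers obtained from $\cC_\bs$ by products of reflections in the roots $\alpha_j=\xi_{2j+3}+\xi_{2j+4}$. The Weyl group acts on $\Delta^+_\bs$ compatibly with its action on $K$ \cite[Proposition 4.2]{Z19}. The reflection in $\alpha_j$ fixes $R$ pointwise, so these chambers are invariant by Lemma \ref{lem:inv}. On $V$ it changes the sign of $v_j$ alone. Hence exactly one of these chambers lies over each orthant, which completes the proof of Corollary \ref{cor:C}(2).

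The trivial intersection asserted in the conjecture must be understood as the absence of common chambers. For $m\ge3$ two of the subfans can share a ray, since the mutation sequence of one reflection leaves some block untouched.

\subsection{The case $\Phi\simeq\rE_n$ $(n=6,7,8)$.}\label{sub:E}

A pair $\Psi\subset\Psi'$ as above is conjugate to a pair of subdiagrams of the Dynkin diagram. The smaller one contains three of the four nodes of the $\rD_4$ subdiagram. So if there is a barrier, $\Psi$ has a parabolic subsystem of type $\rA_3$ or $3\rA_1$ that lies in a $\rD_4$. Conversely, given such a subsystem, this $\rD_4$ and $\Psi$ span the annihilator of a barrier.

The conjugacy classes of parabolic subsystems are listed in \cite[Appendix A]{GP}. There is one class of type $\rA_3$. There is one class of type $3\rA_1$, except in $\rE_7$. There we have $(3\rA_1)'$, which lies in a $\rD_4$, and $(3\rA_1)''$, which does not. In $\rE_7$ the types $4\rA_1$ and $\rA_2+2\rA_1$ form one class each, and both contain $(3\rA_1)'$. Hence there is no barrier exactly when $\Psi$ has at most two components, each of rank at most $2$, or $\Psi=(3\rA_1)''$. This completes the proof of Theorem \ref{thm:A}.

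Finally, take the model with $(2,3,5)$ centres and fold only the five centres on the third line. Then $\Phi=\rE_8$ and $\Psi=\rA_4$. The orthogonal complement of $\Psi$ is a second $\rA_4$, so $V=\{\eta\in\R^5:\sum\eta_j=0\}$. The $220$ roots outside $\Psi$ restrict to the forms $\eta_j-\eta_{j'}$, $\pm(\eta_j+\eta_{j'})$ and $\pm\eta_j$, with multiplicities $1$, $5$ and $10$. The corresponding systems $\Psi'$ are $\rA_4+\rA_1$, $\rA_5$ and $\rD_5$. So the barriers are the five hyperplanes $\eta_j=0$, and there are $2^5-2=30$ regions. This proves Corollary \ref{cor:C}(3).

We close with two remarks on the scope of Theorem \ref{thm:B}. Unlike Theorem \ref{thm:A}, it is proved for the matrices $\bar\epsilon$ themselves and not for their diagonal conjugates. Also, it classifies open tori and the subfans of $\overline{\Delta^+_\bs}$. It does not decide whether, for a positive pair, $\mathfrak D_{\bar\bs}$ can have further open cones that are free of walls.

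\end{document}
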